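\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite,hyperref}
\usepackage[letterpaper, margin=1in]{geometry}

\title{Heat Kernel Estimates for Schr\"odinger Operators with Arbitrary Potentials of Quadratic Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\brac}[1]{\langle #1 \rangle}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\mc}{\mathcal}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\rmk}{\medskip\noindent\textbf{Remark:} }
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
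\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove matching two-sided bounds for the heat kernel of $\Delta_\mu+W$ for every smooth potential with $\abs{W(x)}\leq C(1+\abs{x})^{-2}$, on any weighted manifold with Gaussian heat kernel estimates and relatively connected annuli. No sign, symmetry, smallness or asymptotic condition is placed on $W$, and the manifold may be parabolic or not. For nonnegative operators the bounds are explicit in terms of one positive solution of $(\Delta_\mu+W)h=0$. In general they do not have the familiar weighted Gaussian form.
\end{abstract}

\section{Introduction}

This paper determines, up to constants, the heat kernel of a Schr\"odinger operator $\Delta_\mu+W$ whose potential decays at least quadratically. The underlying manifold is assumed to have Gaussian heat kernel estimates and relatively connected annuli. Theorem \ref{main} treats subcritical and critical operators by a single formula, and Theorem \ref{super} treats the remaining ones. To our knowledge Theorem \ref{main} is new on $\Real^n$ for every $n\geq 2$, even for radial potentials; see Corollary \ref{euclid} for a simple special case.

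\subsection{Notation}

All manifolds have a base point $o$. We write $d$ for geodesic distance, $\abs{x}=d(o,x)$ and $\brac{x}=2+\abs{x}$. The $\mu$-measure of the ball $B(x,r)$ is $V_\mu(x,r)$, and $V_\mu(r)=V_\mu(o,r)$. We put $a_+=\max(a,0)$.

The letters $c,C$ stand for small and large positive constants whose values vary. We write $a\preceq b$ for $a\leq Cb$, and $a\asymp b$ for $a\preceq b\preceq a$. When a statement contains a parameter $\epsilon\in(0,1)$, its constants may depend on $\epsilon$.

\subsection{Background and Overview}

Quadratic decay is the borderline rate for a potential, because it scales like the Laplacian. For faster decay, see Takeda \cite{takeda} and Devyver \cite{devyver} on non-parabolic manifolds, and Graves-McCleary and Saloff-Coste \cite{gmsc}, building on Murata \cite{murata}, on parabolic ones. Chen and Wang \cite{chenwang} treat potentials on $\Real^n$ comparable to $\pm\brac{x}^{-\alpha}$ with $0<\alpha<2$. At the borderline, Davies and Simon \cite{daviessimon} proved upper bounds, and Zhang \cite{zhang1}, \cite{zhang2} proved upper and lower bounds whose polynomial factors have different exponents. Matching bounds are known for the exact inverse square potential (Liskevich and Sobol \cite{liskevich}, Milman and Semenov \cite{milman}). Ishige, Kabeya and Ouhabaz \cite{iko} obtained them for radial potentials asymptotic to an inverse square, when the square of the profile is an $A_2$ weight.

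The closest general result is the following. The terms in it are defined in Section \ref{setting}.

\begin{theorem}\label{classical} (Grigor'yan and Saloff-Coste \cite{gscstab}; see also Grigor'yan \cite[Theorem 10.10]{gweighted}) Let $(M,d\mu)$ satisfy (HKE) and (RCA), let $h$ be a regular profile for $\Delta_\mu+W$, and let $d\nu=h^2d\mu$. The heat kernel of $\Delta_\mu+W$ satisfies
\begin{equation}\label{weightedgauss}
\frac{c\,h(x)h(y)}{V_\nu(x,\sqrt t)}e^{-C\frac{d(x,y)^2}{t}}\leq p^W_\mu(t,x,y)\leq \frac{C\,h(x)h(y)}{V_\nu(x,\sqrt t)}e^{-c\frac{d(x,y)^2}{t}}
\end{equation}
if and only if
\begin{equation}\label{vc}
V_\nu(\abs x)\preceq h(x)^2V_\mu(\abs x)\quad\textrm{for all }x\in M.
\end{equation}
\end{theorem}

The main theorem of \cite{gmsc} is of this type. For the rapidly decaying potentials considered there, the profile is shown to be comparable to $1+\big(\int_1^{\abs x^2}dt/V_\mu(\sqrt t)\big)_+$ in the subcritical case and to $1$ in the critical case. Both profiles are regular and satisfy \eqref{vc}.

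Condition \eqref{vc} is a real restriction. It fails for every critical operator with compactly supported potential on $\Real^n$, $n\geq 4$. In fact, quadratic decay of $W$ implies only that $h(x)^2V_\mu(\brac x)$ changes by a bounded factor when $\brac x$ is doubled (Proposition \ref{allstrings}). Where this quantity rises and then falls, the diffusion on $(M,d\nu)$ is caught in a \textit{trap} for a time far longer than $\brac x^2$. There can be infinitely many traps, and arbitrarily many of them can be active on the same time scale.

We remove \eqref{vc} and assume nothing in its place. To the profile we attach a sequence of point masses on a line, called its string. For $\brac x,\brac y\leq\sqrt t$ our estimate reads
$$c\,\Gamma(ct)\,\Theta(Ct)\leq \frac{p^W_\mu(t,x,y)}{h(x)h(y)}\leq C\,\Gamma(Ct)\,\Theta(ct),$$
where $\Gamma$ and $\Theta$ are given by explicit formulas in terms of the string, $\abs x$ and $\abs y$. The increasing factor $\Gamma$ measures the cost of getting from $x$ to $y$ by time $t$. The decreasing factor $\Theta$ measures the cost of making the trip last that long.

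Sections \ref{shells}--\ref{hitting} compare the potential theory of $(M,d\nu)$ with that of the string. The main difficulty is to pass to estimates at a fixed time without a global parabolic Harnack inequality. On the diagonal (Section \ref{diagonal}) we do this by dominating functions of bounded spectrum by nonnegative subsolutions. Off the diagonal (Section \ref{across}) we prove a Harnack inequality whose time scale is the lifetime of a trap rather than the square of a distance. The main results are in Section \ref{results}, and examples are in Section \ref{examples}.

\subsection{Setting: Weighted Manifolds}\label{setting}

Throughout, $M$ is a complete, connected, non-compact Riemannian manifold without boundary, and $d\mu$ has a smooth positive density. The Laplacian $\Delta_\mu\geq0$ is the operator of the form $\int\abs{\nabla f}^2d\mu$, and $p_\mu$ is its heat kernel. For $W\in C^\infty(M)$, the heat kernel of $\Delta_\mu+W$ is denoted by $p^W_\mu$.

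\begin{definition}
$(M,d\mu)$ satisfies \textbf{(HKE)} if for all $t>0$ and $x,y\in M$,
$$\frac{c}{V_\mu(x,\sqrt t)}e^{-C\frac{d(x,y)^2}{t}}\leq p_\mu(t,x,y)\leq\frac{C}{V_\mu(x,\sqrt t)}e^{-c\frac{d(x,y)^2}{t}}.$$
It satisfies \textbf{(RCA)} if there is $A_0>1$ such that any two points with $\abs x=\abs y=r>0$ are joined by a path in $B(o,A_0r)\setminus B(o,r/A_0)$.
\end{definition}

\textbf{Both properties are assumed in the rest of the paper.}

\begin{definition}
A \textbf{profile} for $\Delta_\mu+W$ is a smooth $h>0$ with $(\Delta_\mu+W)h=0$. It is \textbf{regular} if $h(x)\asymp h(y)$ whenever $\brac x\leq\brac y\leq2\brac x$.
\end{definition}

For bounded $W$, a profile exists exactly when $\Delta_\mu+W\geq0$; this is the Allegretto--Piepenbrink theorem \cite[Lemma 3.10]{prs}. A nonnegative operator is \textbf{subcritical} if it has a positive Green's function and \textbf{critical} otherwise. All other operators are \textbf{supercritical}. If $h$ is a profile and $d\nu=h^2d\mu$, then Doob's transform gives
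\begin{equation}\label{doob}
p^W_\mu(t,x,y)=h(x)h(y)p_\nu(t,x,y).
\end{equation}

We will use the following classical facts.

\begin{theorem}\label{standard} (Grigor'yan \cite{g91}, Saloff-Coste \cite{sc92}; see \cite[Chapter 5]{aspects} and \cite{hebisch}) The property (HKE) is equivalent to volume doubling together with the Poincar\'e inequality on balls, and also to the scale-invariant parabolic Harnack inequality. It implies the following for every ball $B=B(x,r)$.

\noindent(a) Nonnegative subsolutions of the heat equation in $B$ satisfy the $L^1$ and $L^2$ mean value inequalities.

\noindent(b) The Dirichlet heat kernel of $B$ satisfies the lower bound in (HKE) for $t\leq r^2$ and points of $B(x,r/2)$.

\noindent(c) Brownian motion started at $x$ leaves $B$ by time $t$ with probability at most $Ce^{-cr^2/t}$.
\end{theorem}

\section{Regular Profiles and Harnack Inequalities on Shells}\label{shells}

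\begin{lemma}\label{paths}
If $\abs x\leq\abs y$, then $x$ and $y$ are joined by a path of length $\preceq d(x,y)$ whose points $w$ satisfy $\brac x/2A_0\leq\brac w\leq2A_0\brac y$.
\end{lemma}

\pf If $d(x,y)\leq\brac x/2$, take a minimal geodesic. Otherwise follow a minimal geodesic from $y$ towards $o$ until it meets $\set{\abs w=\abs x}$, and continue to $x$ along a path given by (RCA). By doubling, the second piece is covered by boundedly many balls of radius $\brac x/10A_0$ centered on it. Replace it by a broken geodesic through some of the centers, of length $\preceq\brac x\leq 2d(x,y)$.\qed

\begin{lemma}\label{regular}
If $\abs{W(x)}\leq C_W\brac x^{-2}$, then every profile for $\Delta_\mu+W$ is regular, with a constant depending only on $C_W$ and the constants in (HKE) and (RCA).
\end{lemma}

\pf Let $r=\brac x/4$. In $B(x,2r)$ the function $e^{-C_Wt/r^2}h$ is a subsolution of the heat equation of $\Delta_\mu$, and $e^{C_Wt/r^2}h$ is a supersolution. By Theorem \ref{standard}(a) and (b),
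$$h(x)\preceq\frac1{V_\mu(x,r)}\int_{B(x,r)}h\,d\mu\preceq h(y)\quad\textrm{for }y\in B(x,r).$$
Iterate this along the paths of Lemma \ref{paths}.\qed

\medskip
From now on $h$ is a fixed regular profile and $d\nu=h^2d\mu$. We write $p=p_\nu$ and $\mc E(f)=\int\abs{\nabla f}^2d\nu$. The heat equation, the $L^2$ inner product and Brownian motion $(X_t,\PP^x)$ all refer to $(M,d\nu)$.

Fix $A\geq16A_0$ and put $r_l=A^{l+1}$. For $l\geq0$ define
$$S_l=\set{\brac x=r_l},\qquad Z_l=\set{r_{l-1}<\brac x\leq r_l},$$
$$N_l=\set{r_l/2\leq\brac x\leq2r_l},\qquad U_l=\set{r_{l-1}<\brac x<r_{l+1}}.$$
The \textbf{shells} $Z_l$ partition $M$. Let $\sigma_l=\inf\set{t\geq0\colon X_t\in S_l}$ and $\sigma_{-1}=\infty$. Finally, choose any positive numbers
\begin{equation}\label{masses}
m_l\asymp\nu(Z_l).
\end{equation}
For instance one may take $m_l=h(x)^2V_\mu(r_l)$ with $x\in Z_l$. Every sphere is nonempty, so doubling and regularity give $m_{l+1}\asymp m_l$ and $V_\nu(x,\epsilon\brac x)\asymp m_l$ for $x\in Z_l$.

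On $B(x,\brac x/2)$ the weight $h^2$ agrees with a smooth weight that is comparable to $h(x)^2$ on all of $M$. Such a weight preserves doubling and the Poincar\'e inequality. Hence the inequalities of Theorem \ref{standard} hold for $\nu$, uniformly, in all balls $B(x,r)$ with $r\leq\brac x/2$. This is the remote ball principle of \cite{gscstab}.

\begin{lemma}\label{harnack}
Let $t<t'$ and $u\geq0$.

\noindent(i) Let $x,y$ be joined by a path of length $\ell$ on which $\brac w\geq2\rho$. If $u$ solves the heat equation in the $\rho$-neighborhood of the path during $(t-\rho^2,t']$, then
$$u(t,x)\leq u(t',y)\exp\Big[C\Big(1+\frac{\ell^2}{t'-t}+\frac{t'-t}{\rho^2}\Big)\Big].$$
(ii) If $u$ solves the heat equation in $(t-\epsilon r^2,t']\times\set{r/A<\brac w<Ar}$ and $\epsilon r^2\leq t'-t\leq r^2/\epsilon$, then $u(t,x)\preceq u(t',y)$ whenever $\brac x,\brac y\in[r/2,2r]$.

\noindent(iii) If $\brac x,\brac y\in[\epsilon r,r/\epsilon]$ and $t\geq\epsilon r^2$, then $p(t,x,y)\asymp p(t,x,x)$.
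\end{lemma}

\pf For (i), apply the local Harnack inequality at $n\asymp1+\ell^2/(t'-t)+(t'-t)/\rho^2$ equally spaced points and times, in balls of radius $\asymp\sqrt{(t'-t)/n}$. Part (ii) follows from (i) and Lemma \ref{paths}. In the same way, with $s=\epsilon r^2/2$ we have $p(t-s,x,x)\preceq p(t,x,y)\preceq p(t+s,x,x)$. This gives (iii), because $p(\cdot,x,x)$ is nonincreasing.\qed

\begin{lemma}\label{shorttime}
If $\abs x\leq\abs y$ and $t\leq\brac x^2/\epsilon$, then
$$\frac{c}{V_\mu(x,\sqrt t)}e^{-C\frac{d(x,y)^2}{t}}\leq h(x)h(y)p(t,x,y)\leq\frac{C}{V_\mu(x,\sqrt t)}e^{-c\frac{d(x,y)^2}{t}}.$$
\end{lemma}

\pf Let $r=\sqrt{\epsilon t}/4$. By Lemma \ref{harnack}(i), $p(t,x,y)$ is at most a constant times the mean of $p(2t,\cdot,\cdot)$ over $B(x,r)\times B(y,r)$. By the Davies--Gaffney inequality \cite[Chapter 12]{gbook}, this mean is at most
$$\big(V_\nu(x,r)V_\nu(y,r)\big)^{-1/2}\exp\big(-(d(x,y)-2r)_+^2/8t\big).$$
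In the other direction, Theorem \ref{standard}(b) gives $p(r^2,w,w)\succeq1/V_\nu(w,r)$ for $w=x,y$. Lemmas \ref{paths} and \ref{harnack}(i) then give $p(t,x,y)\succeq e^{-Cd(x,y)^2/t}/V_\nu(w,r)$ for both choices of $w$, and we take the geometric mean. To finish, use $V_\nu(w,r)\asymp h(w)^2V_\mu(w,\sqrt t)$ and doubling for $\mu$.\qed

\begin{lemma}\label{onestep}
(i) If $x\in U_l$ and $t\leq r_l^2$, then $\PP^x(\sigma_{l+1}\leq t)\geq ce^{-Cr_l^2/t}$. The mean exit time from $U_l$ is $\preceq r_l^2$.

\noindent(ii) Started in $N_l$ and stopped on leaving $U_l$, the process hits $S_l$ with probability $\succeq1$ and spends mean time $\succeq r_l^2$ in $N_l$.
\end{lemma}

\pf For (i), integrate Lemma \ref{shorttime} over $Z_{l+2}$; the Markov property then bounds the mean exit time. For (ii), Theorem \ref{standard}(b) and Lemma \ref{harnack}(ii) show that the Dirichlet heat kernel of $U_l$ is $\succeq1/m_l$ on $N_l\times N_l$ at times in $[r_l^2/2,r_l^2]$. The parts of $N_l$ on the two sides of $S_l$ both have measure $\asymp m_l$.\qed

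\section{The String of a Profile}\label{string}

We now define every quantity that appears in the main theorem. They depend only on the numbers $m_l$ and $r_l$. See Kac and Krein \cite{kackrein} for the general theory of strings.

\begin{definition}
Put $R_l=r_l^2/m_l$ and $\xi_l=R_0+\dots+R_{l-1}$, with $\xi_0=0$ and $\xi_{-1}=-\infty$. The \textbf{string} of $h$ is the measure $m$ on $\Real$ with mass $m_l$ at $\xi_l$, $l\geq0$. We call $l\geq0$ a \textbf{site} and identify it with $\xi_l$. We write $R(k,l)=\abs{\xi_k-\xi_l}$, and $m(z,\rho)$ for the total mass of the sites $l$ with $R(l,z)\leq\rho$.
\end{definition}

Note that $R_{l+1}\asymp R_l$. An \textbf{interval} will mean $D=(\xi_-,\xi_+)$ with $-\infty\leq\xi_-<\xi_+<\sup_l\xi_l$. For integers $-1\leq a<b$, the \textbf{site interval} $I=(a,b)$ is $(\xi_a,\xi_b)$. Let $\delta_D(l)$ be the distance from $\xi_l$ to the complement of $D$, and set
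$$\tau_D=\sum_{l\in D}\delta_D(l)m_l,\qquad T_D=\sup_{\rho>0}\ \rho\, m\set{\delta_D\geq\rho},\qquad L_D(z)=\delta_D(z)\,m\big(z,\delta_D(z)/2\big).$$
For the interval between two sites $k,l$, in either order, we write $\tau(k,l)$ and $T(k,l)$. These vanish if $\abs{k-l}\leq1$.

One should think of $\tau_D$ as the time needed to cross $D$, of $L_D(z)$ as the lifetime of a trap at $z$, and of $T_D$ as the longest lifetime in $D$. The rule that lifetime equals mass times resistance is familiar from metastability \cite{begk}.

For a site $z\in D$, the \textbf{tent} $\chi_{D,z}$ equals $1$ at $\xi_z$, is affine and bounded on each side of $\xi_z$ in $D$, and vanishes at the finite endpoints of $D$. For a function on $D$ we write $\norm\chi^2=\sum_{l\in D}\chi(l)^2m_l$.

\begin{definition}\label{formulas}
For a site $i$ and $t>0$, let
$$K(t,i)=\sup_{I,z}\ \frac{\chi_{I,z}(i)^2}{\norm{\chi_{I,z}}^2}\exp\Big(-\frac{(t-\tau(i,z))_+}{L_I(z)}\Big),\qquad \overline K(t,i)=\int_0^tK(s,i)\,ds,$$
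where $I$ runs over the site intervals containing $i$, and $z$ over the sites of $I$. Define polynomials in $\lambda$ by
$$u_\lambda(l)=1+\lambda\sum_{0\leq q<l}R(q,l)m_qu_\lambda(q).$$
For $i\leq j$, with $\tau=\tau(i,j)$ and $T=T(i,j)$, let
$$\Psi(t,i,j)=\inf_{\lambda\geq0}e^{\lambda t}\frac{u_\lambda(i)}{u_\lambda(j)},\qquad\Gamma(t,i,j)=\Psi(t,i,j)\,\overline K(t,j),$$
$$\Theta(t,i,j)=\frac{K(t,i)}{\overline K(t,i)}+\frac{K(t,j)}{\overline K(t,j)}+\Big(\frac1t+\frac1T\Big)e^{-(t-\tau)_+/T}.$$
The last term is omitted when $j\leq i+1$.
\end{definition}

As functions of $t$, both $K$ and $\Theta$ are nonincreasing, while $\Psi$ and $\Gamma$ are nondecreasing. The function $\overline K$ is concave, so $\overline K(Ct,i)\asymp\overline K(t,i)$. The interval $(i-1,i+1)$ gives the first inequality in
\begin{equation}\label{Kcrude}
m_i^{-1}e^{-Ct/r_i^2}\leq K(t,i)\leq m_i^{-1}.
\end{equation}

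Let $g_D(k,l)$ be the Dirichlet Green's function of $-d^2/d\xi^2$ on $D$. It acts on $L^2(D,m)$ by $g_Df(k)=\sum_lg_D(k,l)f(l)m_l$. We have $g_D(\cdot,z)=g_D(z,z)\chi_{D,z}$ and $\delta_D(z)/2\leq g_D(z,z)\leq\delta_D(z)$. In particular $\tau_D/2\leq\tr g_D\leq\tau_D$.

\begin{lemma}\label{hardy}
(i) $\norm{g_D}\leq4T_D\leq4\tau_D$.

\noindent(ii) $T_D\preceq\max_{z\in D}\delta_D(z)\,m(z,\delta_D(z)/8)$.

\noindent(iii) Let $I=(a,b)$ with $0\leq a\leq b-2$. Then $T_I\succeq r_b^2$. If $I'$ is the site interval obtained by deleting the first or last site $k$ of $I$, then $\tau_I\preceq\tau_{I'}+r_k^2$ and $T_I\preceq T_{I'}+r_k^2$.
\end{lemma}

\pf The weighted Hardy inequality \cite{muck} says that $\int_0^\infty f^2dn\leq4\sup_\rho\big(\rho\,n[\rho,\infty)\big)\int_0^\infty(f')^2$ for any measure $n$, if $f(0)=0$. Apply it on each half of $D$, or on all of $D$ if $\xi_-=-\infty$, to get (i). For (ii), the sites with $2^k\rho\leq\delta_D<2^{k+1}\rho$ are covered by boundedly many sets $\set{R(\cdot,z)\leq\delta_D(z)/8}$ centered at such sites. Sum over $k\geq0$. For (iii), $\delta_I(k)m_k\asymp r_k^2$ at the first and last sites, and $\delta_I\preceq\delta_{I'}$ on $I'$.\qed

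\medskip
The next lemma rests on product formulas of the kind used for birth and death chains by Karlin and McGregor \cite{karlin}.

\begin{lemma}\label{det}
(i) Let the site $z$ be an endpoint of $D$. Let $\beta$ be the bounded affine function on $D$ that equals $1$ at $\xi_z$ and vanishes at the other endpoint, if that is finite. If $0\leq8\lambda T_D\leq1$ and $i\in D$, then
$$\sum_{n\geq0}(\lambda g_D)^n\beta(i)\leq2\beta(i)e^{2\lambda\tau(i,z)}.$$
(ii) Let $i<j$ and $\Phi(\lambda)=\log(u_\lambda(j)/u_\lambda(i))$. On $[0,\infty)$, the function $\Phi'$ decreases to $0$, the function $\lambda^2\Phi'$ increases, and
$$\Phi'(\lambda)\geq\frac{\tau(i,j)}{2+8\lambda T(i,j)}.$$
(iii) For $\lambda\geq0$ we have $u_\lambda(l)\leq u_\lambda(l+1)\leq(C+\lambda r_l^2)u_\lambda(l)$.
\end{lemma}

\pf Put $F_D(\lambda)=\det(1+\lambda g_D)$. The solution of $u''=\lambda u\,m$ that leaves $\xi_-$ with value $0$ and slope $1$ takes the value $(\xi-\xi_-)F_{(\xi_-,\xi)}(\lambda)$ at $\xi$. Indeed, both are polynomials in $\lambda$ with the same degree, the same simple zeros and the same value at $0$. Likewise $u_\lambda$ is the solution equal to $1$ on $(-\infty,0]$, and $u_\lambda(l)=F_{(-1,l)}(\lambda)$.

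Suppose the site $i$ splits $D$ into $D_-$ and $D_+$, and let $\gamma_k$ be the eigenvalues of $g_D$. Cramer's rule for the $(i,i)$ entry of the inverse of the tridiagonal matrix $g_D^{-1}+\lambda$ gives
\begin{equation}\label{cramer}
\frac{F_{D_-}(\lambda)F_{D_+}(\lambda)}{F_D(\lambda)}=\sum_k\frac{\pi_k}{1+\lambda\gamma_k},\qquad\textrm{where }\pi_k\geq0,\ \sum_k\pi_k=1.
\end{equation}

(i) Say $z$ is the right endpoint; the other case is symmetric. The series solves $-u''=\lambda u\,m$ with the boundary values of $\beta$, so it equals $\beta(i)F_{D_-}(-\lambda)/F_D(-\lambda)$. Since $\lambda\norm{g_D}\leq1/2$, by \eqref{cramer} this is at most $2\beta(i)/F_{D_+}(-\lambda)\leq2\beta(i)\exp(2\lambda\tr g_{D_+})$.

(ii) List the eigenvalues $\gamma_k^{(l)}$ of $g_{(-1,l)}$ in decreasing order, followed by zeros. By min-max they increase with $l$, and
$$\Phi'(\lambda)=\sum_k\int_{\gamma_k^{(i)}}^{\gamma_k^{(j)}}\frac{d\gamma}{(1+\lambda\gamma)^2}.$$
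This gives the monotonicity statements. By \eqref{cramer} with $D=(-1,j)$, the function $\Phi-\log F_{(i,j)}$ is increasing. Hence $\Phi'(\lambda)\geq\tr g_{(i,j)}/(1+\lambda\norm{g_{(i,j)}})$.

(iii) The slope of $u_\lambda$ just before $\xi_l$ lies between $0$ and $u_\lambda(l)/R(l-1,l)$, and it jumps by $\lambda m_lu_\lambda(l)$ at $\xi_l$.\qed

\section{Hitting Times of Spheres}\label{hitting}

For a site interval $I=(a,b)$ let $\Omega_I=\set{r_a<\brac x<r_b}$, which is a ball when $a=-1$. Write $\sigma_I$ for its exit time, and $p^I$, $P_t^I$, $G_I$ for its Dirichlet heat kernel, semigroup and Green operator. Put $\beta_I(l)=R(a,l)/R(a,b)$ and $\alpha_I=1-\beta_I$, with $\beta_I=1$ if $a=-1$.

Fix a geodesic ray from $o$. Let $B_r$ be the ball of radius $r/8$ about the point of the ray with $\brac x=r$, and let $[f]_r$ be the $\nu$-mean of $f$ over $B_r$. If $r\leq r'\leq9r/8$, the local Poincar\'e inequality bounds $\abs{[f]_r-[f]_{r'}}^2$ by $Cr^2/\nu(B_r)$ times the energy of $f$ in $4B_r$. Chaining and the Cauchy--Schwarz inequality give
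\begin{equation}\label{poincare}
\abs{[f]_r-[f]_{r'}}^2\preceq R(k,l)\,\mc E(f)\qquad\textrm{for }0\leq k<l\textrm{ and }r,r'\in[r_k/2,2r_l].
\end{equation}

\begin{lemma}\label{green}
Let $I=(a,b)$ and $k,l\in I$. For $x\in N_k$ we have
$$\PP^x(\sigma_b<\sigma_a)\asymp\beta_I(k),\qquad\PP^x(\sigma_a<\sigma_b)\asymp\alpha_I(k),$$
$$G_I\one_{N_l}(x)\asymp G_I\one_{U_l}(x)\asymp g_I(k,l)m_l.$$
The upper bounds hold for all $x\in U_k$.
\end{lemma}

\pf The first line is trivial if $a=-1$, so let $a\geq0$. Let $v_{ab}(x)=\PP^x(\sigma_b<\sigma_a)$ in $\Omega_I$, extended by $0$ inside and by $1$ outside. This is the equilibrium potential of the annulus, and we denote its energy by $\capa(a,b)$. By \eqref{poincare}, $\capa(a,b)\succeq1/R(a,b)$. The reverse inequality follows from the test function that is piecewise linear in $\brac x$ and equals $\beta_I(l)$ on $S_l$.

Let $\mathfrak e$ be the equilibrium measure of $v_{ak}$ on $S_k$; its mass is $\capa(a,k)$. Since $v_{ab}-v_{ak}$ vanishes off $\Omega_I$,
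$$\int v_{ab}\,d\mathfrak e=\mc E(v_{ab},v_{ak})=\capa(a,b).$$
By Lemma \ref{harnack}(ii), $v_{ab}\asymp\capa(a,b)/\capa(a,k)\asymp\beta_I(k)$ on $N_k$. The same argument applies to $1-v_{ab}$. The upper bounds extend to $U_k$ by stopping on $S_{k\pm1}$, because $\beta_I(k\pm1)\preceq\beta_I(k)$ and $\alpha_I(k\pm1)\preceq\alpha_I(k)$.

For the second line, cut the path at its successive visits to distinct spheres $S_q$, and call the piece starting on $S_q$ a step from $S_q$. It lasts until the path leaves $U_q$. Consider a step from $S_l$. By the first line, applied to $(l-1,l+1)$, $(a,l)$ and $(l,b)$, the probability that it is the last step from $S_l$ before $\sigma_I$ is comparable to
$$\frac{R_l}{R(l,b)}+\frac{R_l}{R(a,l)}\asymp\frac{R_l}{g_I(l,l)},$$
wherever it starts. Also $\PP^x(\sigma_l<\sigma_I)\asymp\chi_{I,l}(k)$ on $N_k$, with the upper bound on $U_k$; for $k=l$ this is Lemma \ref{onestep}(ii). So the mean number of steps from $S_l$ before $\sigma_I$ is comparable to $g_I(k,l)/R_l$, in the same sense.

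By Lemma \ref{onestep}, each such step has mean duration $\preceq r_l^2=R_lm_l$ and spends mean time $\succeq r_l^2$ in $N_l$. The time in $U_l$ is spent during steps from $S_{l-1},S_l,S_{l+1}$, or before the first step. The last possibility requires $\abs{k-l}\leq1$, and then contributes $\preceq r_l^2\preceq g_I(k,l)m_l$.\qed

\medskip
For $f\geq0$ put $f^*(l)=\sup_{U_l}f$. The sets $U_l$, $l\in I$, cover $\Omega_I$, so
\begin{equation}\label{star}
(G_If)^*\leq C\,g_If^*\quad\textrm{on }I.
\end{equation}

\begin{lemma}\label{crossing}
Let $I=(a,b)$ with $0\leq a\leq b-2$, and let $x\in S_{a+1}$. For $0\leq\lambda\leq c/T_I$,
$$\EE^x[e^{\lambda\sigma_b}\mid\sigma_b<\sigma_a]\leq Ce^{C\lambda\tau_I},\qquad\PP^x(\sigma_b\geq c\tau_I\mid\sigma_b<\sigma_a)\geq c.$$
The same holds for $x\in S_{b-1}$ with $\sigma_a$ and $\sigma_b$ interchanged.
\end{lemma}

\pf Let $v=\PP^\cdot(\sigma_b<\sigma_a)$. Kac's moment formula gives $\EE^x[\sigma_b^n;\sigma_b<\sigma_a]=n!\,G_I^nv(x)$. The first inequality now follows from Lemma \ref{green}, \eqref{star} and Lemma \ref{det}(i). Taking $\lambda=c/\tau_I$ shows that the conditional second moment is $\preceq\tau_I^2$. The conditional mean is
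$$\frac{G_Iv(x)}{v(x)}\succeq\sum_{l\in I}\frac{g_I(a+1,l)\beta_I(l)}{\beta_I(a+1)}m_l=\tr g_I\geq\frac{\tau_I}2.$$
The Paley--Zygmund inequality gives the second claim. The inward case is identical.\qed

\medskip
The last step of the next proof is an exponential tilting argument, in the spirit of Jain and Pruitt \cite{jainpruitt}.

\begin{proposition}\label{psi}
If $i<j$, $x\in Z_i$ and $t\geq\epsilon r_j^2$, then
$$c\,\Psi(ct,i,j)\leq\PP^x(\sigma_j\leq t)\leq C\,\Psi(Ct,i,j).$$
\end{proposition}

\pf The process must first reach $S_i$, and by Lemma \ref{onestep}(i) it does so within time $t/2$ with probability $\succeq1$. So we may assume $x\in S_i$. With $\Phi$ as in Lemma \ref{det}, we first show that for some $C_1\geq1$ and all $\lambda>0$,
\begin{equation}\label{laplace}
C_1^{-1}e^{-C_1\sqrt\lambda\,r_j}e^{-\Phi(C_1\lambda)}\leq\EE^xe^{-\lambda\sigma_j}\leq C_1e^{-\Phi(\lambda/C_1)}.
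\end{equation}

\step{Step 1: the case $\lambda r_j^2\leq1$.} Let $v=\EE^\cdot e^{-\lambda\sigma_j}$ and $v_l=\sup_{S_l}v$ for $l\leq j$. Then $v\leq v_l$ inside $S_l$, and $v_j=1$. The function $e^{\lambda t}v$ solves the heat equation, so $v\asymp v_l$ on $N_l$ for $l<j$. By Lemma \ref{onestep}(i), $v_{l+1}\preceq v_l$. On $S_k$ we have $\EE^\cdot v(X_{\sigma_l})=v+\lambda G_{(-1,l)}v$ for $k<l$. Hence Lemma \ref{green} gives
\begin{equation}\label{volterra}
v_l\asymp v_k+\lambda\sum_{q<l}R(\max(q,k),l)\,m_qv_q,\qquad0\leq k<l\leq j.
\end{equation}
The sequence $u_\lambda$ satisfies \eqref{volterra} with equality.

Put $Y(v)=\lambda v_i^{-1}\sum_{q\leq i}m_qv_q$. We claim that every positive nondecreasing solution of \eqref{volterra} satisfies
\begin{equation}\label{flux}
Y(v)\asymp\min_{-1\leq k<i}\Big(\frac1{R(k,i)}+\lambda\sum_{k<q\leq i}m_q\Big).
\end{equation}
The upper bound holds because $\lambda R(k,i)\sum_{q\leq k}m_qv_q\preceq v_i$. For the lower bound, \eqref{volterra} gives $v_i\leq C\big(v_q+R(q,i)Y(v)v_i\big)$ for $0\leq q<i$. Take the largest $k\in[-1,i)$ with $2CR(k,i)Y(v)>1$. Then $v_q\geq v_i/2C$ for $k<q\leq i$, so both terms in \eqref{flux} are at most $2CY(v)$. This proves the claim.

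The right side of \eqref{flux} changes by a bounded factor when $\lambda$ does. Now \eqref{volterra} with $k=i$ reads
$$\frac{v_l}{v_i}\asymp1+R(i,l)Y(v)+\lambda\sum_{i<q<l}R(q,l)m_q\frac{v_q}{v_i}.$$
Compare this with the corresponding equalities for $u_{c\lambda}$ and $u_{C\lambda}$, with $c,C$ the constants implicit in this display. Induction on $l$ gives
$$\frac{u_{c\lambda}(l)}{u_{c\lambda}(i)}\preceq\frac{v_l}{v_i}\preceq\frac{u_{C\lambda}(l)}{u_{C\lambda}(i)},$$
with constants independent of $l$. The choice $l=j$ proves \eqref{laplace}.

\step{Step 2: the case $\lambda r_j^2>1$.} Let $n$ be the largest integer in $[i,j)$ with $\lambda r_n^2\leq1$, or $n=i$ if there is none. Step 1 estimates $\EE^xe^{-\lambda\sigma_n}$, which equals $1$ if $n=i$. For $w\in S_n$ we have
$$e^{-C\sqrt\lambda\,r_j}\leq\EE^we^{-\lambda\sigma_j}\leq Ce^{-c\sqrt\lambda\,r_j}.$$
The lower bound follows by applying Lemma \ref{onestep}(i) with $t=r_l/(A\sqrt\lambda)$ for each $n\leq l<j$. The upper bound follows from Theorem \ref{standard}(c), applied at time $\sigma_{j-1}$. Since $j-n\preceq\log(2+\lambda r_j^2)$, Lemma \ref{det}(iii) gives
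$$1\leq u_{c\lambda}(j)/u_{c\lambda}(n)\leq(C+\lambda r_j^2)^{j-n}\preceq e^{c\sqrt\lambda\,r_j}.$$
The strong Markov property at $\sigma_n$ now gives \eqref{laplace}.

\step{Step 3: inversion.} The upper bound in the proposition follows from \eqref{laplace} and Chebyshev's inequality. For the lower bound let $0<\eta\leq1$ and $s\geq\eta^2r_j^2$. Let $\lambda\geq1/s$ be minimal with $\Phi'(\lambda)\leq2s$. Either $\lambda s=1$ or $\Phi(\lambda)-\Phi(\lambda/4)\geq3\lambda s/2$. In both cases
$$\Psi(s,i,j)\leq e^{\lambda s-\Phi(\lambda)}\leq e^{2-\lambda s/2-\Phi(\lambda/4)}.$$
With $\lambda_1=\lambda/4C_1$, \eqref{laplace} gives
\begin{equation}\label{total}
\EE^xe^{-\lambda_1\sigma_j}\geq c\exp\big(-C\sqrt{\lambda s}/\eta-\Phi(\lambda/4)\big)\geq c_\eta\Psi(s,i,j).
\end{equation}
Since $\lambda^2\Phi'$ increases, $\Phi'\preceq s$ on $[\lambda/8C_1^2,\lambda]$. Therefore
$$\EE^x[e^{-\lambda_1\sigma_j};\sigma_j>t]\leq e^{-\lambda_1t/2}\,\EE^xe^{-\lambda_1\sigma_j/2}\leq C\exp\big(-c\lambda t+C\lambda s-\Phi(\lambda/4)\big).$$
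Take $t=C_2s/\eta$. As $\lambda s\geq1$, we can choose $C_2$ independently of $\eta$ so that this is at most half of the middle term in \eqref{total}. Thus $\PP^x(\sigma_j\leq t)\geq\frac12c_\eta\Psi(\eta t/C_2,i,j)$ for all $t\geq C_2\eta r_j^2$. Finally, take $\eta$ to be a small multiple of $\epsilon$.\qed

\section{The Heat Kernel on the Diagonal}\label{diagonal}

The lower bound comes from transplanting tents to $M$.

\begin{lemma}\label{transplant}
Let $I$ be a site interval, $z\in I$, $\chi=\chi_{I,z}$ and $L=L_I(z)$. There is $\phi\geq0$ on $\Omega_I$ with $\norm\phi_2\preceq\norm\chi$ such that for all $k\in I$ and $t\geq0$,
$$P_t^I\phi\succeq\chi(k)e^{-Ct/L}\ \textrm{ on }N_k,\qquad P_t^I\phi\succeq\chi(k)e^{-C(t-c\tau(k,z))_+/L}\ \textrm{ on }S_k.$$
\end{lemma}

\pf Let $F$ be the union of the sets $N_l$ with $R(l,z)\leq\delta_I(z)/2$, and put $\phi=L^{-1}G_I\one_F$. For these $l$, concavity gives $g_I(k,l)\asymp g_I(k,z)\asymp\delta_I(z)\chi(k)$. By Lemma \ref{green}, $\phi\asymp\chi(k)$ on $N_k$ and $\phi\preceq\chi(k)$ on $U_k$. Hence $\norm\phi_2\preceq\norm\chi$ and $\one_F\preceq\phi$. It follows that
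$$\partial_tP_t^I\phi=-L^{-1}P_t^I\one_F\geq-CL^{-1}P_t^I\phi,$$
which gives the first bound.

For the second we may assume $\abs{k-z}\geq2$, and by symmetry $k<z$. We have $P_t^I\phi(x)=L^{-1}\EE^x\int_0^{\sigma_I}\one_{\set{s>t}}\one_F(X_s)ds$. Discarding the times before $\sigma_z$ and using the first bound on $S_z$, we get
$$P_t^I\phi(x)\succeq\EE^x\big[e^{-C(t-\sigma_z)_+/L};\sigma_z<\sigma_I\big].$$
Let $x\in S_k$, and let $\zeta_1<\zeta_2<\cdots$ be the successive times at which the path arrives at $S_{k+1}$ coming from $S_k$. The event $\set{\sigma_z<\sigma_I}$ is the disjoint union over $n$ of the events that $\zeta_n<\min(\sigma_z,\sigma_I)$ and that after $\zeta_n$ the path reaches $S_z$ before $S_k$. Lemma \ref{crossing}, applied at each $\zeta_n$, gives
$$\PP^x\big(c\tau(k,z)\leq\sigma_z<\sigma_I\big)\succeq\PP^x(\sigma_z<\sigma_I)\asymp\chi(k).$$
This proves the second bound.\qed

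\medskip
For the upper bound, write $p(t,x,x)=\int_{[0,\infty)}e^{-\lambda t}\,d\Sigma(\lambda,x)$, where $\Sigma(\lambda,x)$ is the diagonal of the spectral projection of $\Delta_\nu$ on $[0,\lambda]$. The next lemma is valid on any weighted manifold. Its series is similar to the iteration of Rubio de Francia \cite{rubio}.

\begin{lemma}\label{subsolution}
For $\lambda>0$ and $x\in M$ there is a continuous $\phi\geq0$ of finite energy such that
$$\norm\phi_2\leq2,\qquad\phi(x)^2\geq\Sigma(\lambda,x),\qquad\Delta_\nu\phi\leq2\lambda\phi\ \textrm{ weakly}.$$
Moreover $\phi\leq\EE^\cdot\phi(X_{\sigma_I})+2\lambda G_I\phi$ on every $\Omega_I$.
\end{lemma}

\pf The function $f_0=e^{\Delta_\nu}\one_{[0,\lambda]}(\Delta_\nu)p(1,x,\cdot)$ satisfies $f_0(x)=\norm{f_0}_2^2=\Sigma(\lambda,x)$. We may assume this number is positive. Put $f=f_0/\norm{f_0}_2$ and
$$\phi=\sum_{n\geq0}(2\lambda)^{-n}\abs{\Delta_\nu^nf}.$$
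Each $\lambda^{-n}\Delta_\nu^nf$ is smooth, has spectrum in $[0,\lambda]$, and has norm at most $1$. It therefore has energy at most $\lambda$ and is bounded at $w$ by $(e^\lambda p(1,w,w))^{1/2}$. So the series converges in $L^2$, in energy and locally uniformly. Sum Kato's inequality $\Delta_\nu\abs{\Delta_\nu^nf}\leq\abs{\Delta_\nu^{n+1}f}$ over $n$ to get $\Delta_\nu\phi\leq2\lambda\phi$. The last claim follows in the same way from Dynkin's formula for $\Delta_\nu^nf$.\qed

\medskip
By Lemma \ref{green}, the sequence $\phi^*$ is a subsolution on the string up to constants. We now fit an exact solution underneath it, and then a tent underneath that solution.

\begin{lemma}\label{arch}
Let $\Lambda>0$ and $C_1\geq1$. Let $f\geq0$ be a function of the sites such that, on every site interval $I=(a,b)$,
\begin{equation}\label{approxsub}
f\leq C_1\big(f(a)\alpha_I+f(b)\beta_I\big)+\Lambda g_If.
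\end{equation}
If $f(i)>0$, there are an interval $D\ni i$ and a bounded positive solution $u$ of $-u''=\Lambda u\,m$ on $D$, vanishing at the finite endpoints, with $u(i)=f(i)/2C_1$ and $u\leq f$ at all sites of $D$. Every site $l\geq i+2$ of $D$ satisfies $\Lambda r_l^2\preceq1$.
\end{lemma}

\pf Let $u_\theta$ be the solution on $(-\infty,\sup\xi_l)$ with value $f(i)/2C_1$ and right derivative $\theta$ at $\xi_i$. Let $D_\theta$ be the component of $\set{u_\theta>0}$ containing $\xi_i$. Define two sets of slopes:
\begin{itemize}
\item $\theta\in O_+$ if $u_\theta(b)>f(b)$ for some site $b>i$ of $D_\theta$;
\item $\theta\in O_-$ if $u_\theta(a)>f(a)$ for some site $a<i$ of $D_\theta$, or if $0\in D_\theta$ and $u_\theta'(0-)<0$. In the second case put $a=-1$.
\end{itemize}
Both sets are open. The first contains all large $\theta$ and the second contains all very negative $\theta$.

They are disjoint. If $\theta$ belonged to both, then at the sites of $I=(a,b)$ we would have
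$$u_\theta\geq u_\theta(a)\alpha_I+u_\theta(b)\beta_I+\Lambda g_Iu_\theta,$$
where the first term is absent if $a=-1$. Since $u_\theta$ and $u_\theta(b)\beta_I$ are positive, $\Lambda g_I$ would have spectral radius less than $1$. Iterating this inequality and \eqref{approxsub} would give $f\leq C_1u_\theta$ on $I$, which is false at $i$.

As $\Real$ is connected, some $\theta$ lies in neither set. Take $u=u_\theta$ and $D=D_\theta$. If $D$ is unbounded on the left, then $u$ is constant on $(-\infty,0]$. If $l-1,l,l+1$ are sites of $D$, the equation at $l$ gives $\Lambda m_l\leq1/R_{l-1}+1/R_l$, that is, $\Lambda r_l^2\preceq1$. This proves the last claim and shows that $D$ contains finitely many sites.\qed

\begin{lemma}\label{tent}
Let $u,D,i$ be as in Lemma \ref{arch}, and suppose that $\Lambda r_l^2\preceq1$ on $D$. For all sufficiently small $\eta>0$ and all $t>0$,
$$\frac{u(i)^2}{\norm u^2}\leq Ce^{C\eta\Lambda t}K(\eta^2t,i),$$
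with $C$ independent of $\eta$.
\end{lemma}

\pf Call a site $z\in D$ a \textit{stop} if
$$\delta_D(z)\,m(z,\delta_D(z)/8)\geq\eta/\Lambda\qquad\textrm{or}\qquad\tau(i,z)\geq\eta t.$$
We claim that some stop $z$ satisfies
\begin{equation}\label{stop}
u(i)\leq Ce^{C\eta\Lambda t}\,u(z)\,\chi_{D,z}(i).
\end{equation}
If $i$ is a stop, take $z=i$. Otherwise remove the stops from $D$, and let $D'$ be the component containing $i$. By Lemma \ref{hardy}(ii), $8\Lambda T_{D'}\leq1$ for small $\eta$. On $D'$ we therefore have $u=\sum_n(\Lambda g_{D'})^n\bar u$, where $\bar u$ is the bounded affine function with the same boundary values as $u$. Only the endpoints of $D'$ that are stops contribute to $\bar u$. By Lemma \ref{det}(i), one of them, $z$, satisfies $u(i)\leq4u(z)\chi_{D,z}(i)e^{2\Lambda\tau(i,z)}$. The neighbor of $z$ in $D'$ is not a stop, so $\tau(i,z)\preceq\eta t+1/\Lambda$ by Lemma \ref{hardy}(iii). This proves \eqref{stop}.

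Since $u$ is concave, $u\geq u(z)\chi_{D,z}$. With $\chi=\chi_{D,z}$ we conclude that
$$\frac{u(i)}{\norm u}\leq Ce^{C\eta\Lambda t}\frac{\chi(i)}{\norm\chi}.$$

Next we replace $D$ by a site interval $I$ with $\delta_I(z)\geq\delta_D(z)/2$, losing only a bounded factor in $\chi(i)/\norm\chi$. Move $\xi_+\in(\xi_{b-1},\xi_b]$ to $\xi_b$. This increases $\chi$ and $\delta_D(z)$. For $l\leq b-2$ it multiplies $\chi(l)$ by a bounded factor, because $R_{b-1}\asymp R_{b-2}$. Unless $z=b-1$, the new tent has $\chi(b-1)\leq\chi(b-2)$. So $\norm\chi$ changes by a bounded factor. For the left endpoint there are three cases.
\begin{itemize}
\item If $\xi_-\geq0$, move it outward to a site in the same way.
\item If $\xi_-<0$ and $\xi_-\leq-\xi_z$, move it to $-\infty$. This at most doubles $\chi$ at each site.
\item If $-\xi_z<\xi_-<0$, then at the sites $\chi$ is a convex combination of the tents of $(-1,b)$ and $(0,b)$. For one of the two, $\chi(i)/\norm\chi$ is at least half as large. For both, the distance from $z$ to the boundary is at least half as large.
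\end{itemize}
Since $z$ is a stop, either $L_I(z)\geq\eta/2\Lambda$ or $\tau(i,z)\geq\eta^2t$. In both cases $(\eta^2t-\tau(i,z))_+/L_I(z)\leq2\eta\Lambda t$, and the lemma follows from the definition of $K$.\qed

\begin{theorem}\label{ondiagonal}
If $x\in Z_i$ and $t\geq\epsilon r_i^2$, then
$$c\,K(Ct,i)\leq p(t,x,x)\leq C\,K(ct,i).$$
\end{theorem}

\pf By Lemma \ref{harnack}(iii) we may assume $x\in S_i$. The lower bound follows from Lemma \ref{transplant}, since $p(2t,x,x)\geq(P_t^I\phi(x))^2/\norm\phi_2^2$.

For the upper bound it is enough to show that for some small $\eta$ and all $\lambda>0$,
\begin{equation}\label{spectral}
\Sigma(\lambda,x)\preceq e^{\lambda t/2}K(\eta^2t,i),
\end{equation}
because $p(t,x,x)=\int_0^\infty te^{-\lambda t}\Sigma(\lambda,x)\,d\lambda$. If $\lambda r_i^2\geq1$, Lemma \ref{shorttime} gives $\Sigma(\lambda,x)\leq e^{\lambda t/4}p(t/4,x,x)\preceq e^{\lambda t/4}/m_i$. Then \eqref{spectral} follows from \eqref{Kcrude}.

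Suppose $\lambda r_i^2<1$ and $\Sigma(\lambda,x)>0$. Take $\phi$ from Lemma \ref{subsolution}. By Lemma \ref{green} and \eqref{star}, $f=\phi^*$ satisfies \eqref{approxsub} with $\Lambda=C\lambda$. Let $u$ and $D$ be given by Lemma \ref{arch}. All sites of $D$ satisfy $\lambda r_l^2\preceq1$. The local $L^2$ mean value inequality for the subsolution $e^{-2\lambda s}\phi$ therefore gives
$$\norm u^2\leq\sum_{l\in D}\phi^*(l)^2m_l\preceq\norm\phi_2^2\leq4.$$
Hence $\Sigma(\lambda,x)\leq\phi^*(i)^2\preceq u(i)^2/\norm u^2$, and Lemma \ref{tent} gives \eqref{spectral}.\qed

\section{A Harnack Inequality Across a Trap}\label{across}

For $x\in Z_i$ and $y\in Z_j$, Lemma \ref{harnack} allows time shifts of order $r_j^2$ in $p(t,x,y)$. We need shifts of order $T(i,j)$, which can be far larger. The proof combines a resistance estimate near the diagonal, as in Barlow, Coulhon and Kumagai \cite{bck}, with the classical planar device of enclosing a point between two crossing paths. Here the plane has coordinates time and radius.

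\begin{proposition}\label{trapharnack}
Let $x\in Z_i$ and $y\in Z_j$ with $j\geq i+3$, and let $T=T(i,j)$. For all $t>0$ and $s\geq\epsilon r_j^2$,
$$p(t,x,y)\leq e^{C(1+s/T)}\,p(t+s,x,y).$$
\end{proposition}

\pf Let $I=(i+1,j)$ and $T_0=\max_{z\in I}\frac18\delta_I(z)\,m(z,\delta_I(z)/8)$. By Lemma \ref{hardy}, $T_0\succeq T\succeq r_j^2$. Decreasing $\epsilon$, we may assume $2\epsilon r_j^2\leq T_0$. By iteration it is then enough to treat $\epsilon r_j^2\leq s\leq T_0$.

\step{Step 1: choosing a trap.} Among the pairs $(z,\rho)$ with $z\in I$, $\rho\leq\delta_I(z)/8$ and $\rho\,m(z,\rho)\geq s$, choose one with minimal $\rho$. If $R(z',z)\leq4\rho$, then $\rho/2\leq\delta_I(z')/8$, so minimality gives $m(z',\rho/2)<2s/\rho$. By covering, $m(z,4\rho)\leq32s/\rho$.

Let $I'\subseteq I$ be the site interval whose sites are those within distance $4\rho$ of $z$. Then $L_{I'}(z)\geq s$ and $\norm{\chi_{I',z}}^2\leq32s/\rho$. Also $\chi_{I',z}(k)\geq3/4$ when $R(k,z)\leq\rho$.

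\step{Step 2: mixing inside the trap.} Let $f_k=\one_{B_{r_k}}/\nu(B_{r_k})$ and $q_v(k,l)=(P_v^If_k,f_l)$, for $s/4\leq v\leq s$. Let $\phi$ be given by Lemma \ref{transplant} for $I'$ and $z$. If $R(k,z)\leq\rho$, then
$$q_v(k,k)=\norm{P^I_{v/2}f_k}_2^2\geq(f_k,P^{I'}_{v/2}\phi)^2/\norm\phi_2^2\succeq\rho/s.$$
The spectral theorem gives $\mc E(P_v^If_k)\leq q_v(k,k)/v$. So by \eqref{poincare},
$$\abs{q_v(k,l)-q_v(k,k)}^2\preceq\frac{R(k,l)}{\rho}\,q_v(k,k)^2.$$
Thus $q_v(k,l)\succeq\rho/s$ if in addition $R(k,l)\leq c_1\rho$, for a small $c_1$. By the pigeonhole principle, there is a set $J$ of sites within distance $\rho$ of $z$ that has diameter at most $c_1\rho$ and mass $m(J)\succeq s/\rho$. Put $F=\bigcup_{k\in J}N_k$. Apply Lemma \ref{harnack}(ii) in each variable, with time shift $\epsilon r_k^2/8$ on $N_k$. This gives
\begin{equation}\label{mixing}
p^I(v,w,w')\succeq1/m(J)\qquad\textrm{for }w,w'\in F\textrm{ and }s/2\leq v\leq s.
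\end{equation}
Let $l$ be a median of $J$ for the measure $m$. Let $F_+$ and $F_-$ be the parts of $F$ strictly outside and strictly inside $S_l$. Then $\nu(F_\pm)\succeq m(J)$.

\step{Step 3: crossing paths.} Let $u(t,w)=p(t,x,w)$, extended by $0$ for $t\leq0$. It solves the heat equation on $\Real\times(M\setminus\set x)$. We claim that
\begin{equation}\label{onsphere}
u(t,w)\preceq u(t+s,w)\qquad\textrm{for all }w\in S_l\textrm{ and }t\in\Real.
\end{equation}
Put $v_0=s-\epsilon r_l^2/2\in[s/2,s]$. By \eqref{mixing}, each of the two events
$$\set{X_{v_0}\in F_\pm,\ X_{2v_0}\in F_\mp,\ \sigma_I>2v_0}$$
has $\PP^w$-probability at least some $c_2>0$. The process $u(t+s-v,X_v)$, stopped at $\sigma_I$, is a nonnegative martingale. By the maximal inequality, each event contains a continuous path $\omega_\pm$ with
\begin{equation}\label{alongpath}
u(t+s-v,\omega_\pm(v))\leq2c_2^{-1}u(t+s,w)\qquad\textrm{for }0\leq v\leq2v_0.
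\end{equation}
The difference $\brac{\omega_+(v)}-\brac{\omega_-(v)}$ is zero at $0$, positive at $v_0$ and negative at $2v_0$. Let $(v_1,v_2)\ni v_0$ be the maximal interval on which it is positive, and set
$$\mc D=\set{\big(t+s-v-\tfrac\epsilon2\brac{w'}^2,\,w'\big)\colon v_1<v<v_2,\ \brac{\omega_-(v)}<\brac{w'}<\brac{\omega_+(v)}}.$$
This is a bounded open subset of $\Real\times\Omega_I$, and it contains $(t,w)$. Each boundary point has the displayed form with $v\in[v_1,v_2]$ and $\brac{w'}=\brac{\omega_\pm(v)}$ for one of the signs. At such a point, Lemma \ref{harnack}(ii) with $r=\brac{w'}$ bounds $u$ by $Cu(t+s-v,\omega_\pm(v))$. The lemma applies because $r/A>\brac x$. Now \eqref{alongpath} and the maximum principle in $\mc D$ give \eqref{onsphere}.

Finally, $S_l$ separates $y$ from $x$. Hence $u(t,y)=\EE^y[u(t-\sigma_l,X_{\sigma_l});\sigma_l<\infty]$ for every $t$, and \eqref{onsphere} gives $u(t,y)\preceq u(t+s,y)$.\qed

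\section{Potentials with Quadratic Decay: Main Results}\label{results}

We first treat two points within distance about $\sqrt t$ of $o$. The decomposition of paths in the upper bound is related to the gluing technique of Grigor'yan and Saloff-Coste \cite{gscends}.

\begin{proposition}\label{inner}
Let $i\leq j$, $x\in Z_i$, $y\in Z_j$ and $t\geq\epsilon r_j^2$. Then
$$c\,\Gamma(ct,i,j)\,\Theta(Ct,i,j)\leq p(t,x,y)\leq C\,\Gamma(Ct,i,j)\,\Theta(ct,i,j).$$
\end{proposition}

\pf We drop the arguments $i,j$ from $\Psi,\Gamma,\Theta,\tau$ and $T$.

\step{Step 1: nearby shells.} Suppose $j\leq i+4$. Then $p(t,x,y)\asymp p(t,x,x)\asymp p(t,y,y)$ by Lemma \ref{harnack}(iii). So $\overline K(t,i)\asymp\overline K(t,j)$ by Theorem \ref{ondiagonal} and \eqref{Kcrude}. By Lemma \ref{det}(iii), $\Psi(t)\asymp1$. The first two terms of $\Theta$ therefore reproduce Theorem \ref{ondiagonal}. If the third term is present, then $T\asymp\tau\asymp r_j^2$. For large $\kappa$ it contributes at most $Cm_j^{-1}(1+t/r_j^2)e^{-c\kappa t/r_j^2}\preceq p(t,y,y)$ to $\Gamma(t)\Theta(\kappa t)$. This settles the case, and we now assume $j\geq i+5$.

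\step{Step 2: time integrals.} For $w\in S_{j-2}$ we have $d(w,y)\asymp r_j$. By Theorem \ref{ondiagonal}, Lemmas \ref{harnack}(iii) and \ref{shorttime}, and \eqref{Kcrude},
\begin{equation}\label{ends}
p(s,w,y)\preceq K(cs,j)\ \textrm{ for }s>0,\qquad p(s,w,y)\succeq K(Cs,j)\ \textrm{ for }s\geq\epsilon r_j^2/8.
\end{equation}
The same holds with $S_{i+2},x,i$ in place of $S_{j-2},y,j$. Both spheres separate $x$ from $y$. Writing $\sigma=\sigma_{j-2}$ and $\sigma'=\sigma_{i+2}$, we get
\begin{equation}\label{firsthit}
p(s,x,y)=\EE^x[p(s-\sigma,X_\sigma,y);\sigma<s]=\EE^y[p(s-\sigma',X_{\sigma'},x);\sigma'<s].
\end{equation}
Put $\pi_j(s)=\PP^x(\sigma\leq s)$, $\pi_i(s)=\PP^y(\sigma'\leq s)$ and $\mc G(s)=\int_0^sp(v,x,y)\,dv$. Integrating \eqref{firsthit} gives, for $l\in\set{i,j}$ and $s\geq\epsilon r_j^2/2$,
\begin{equation}\label{integrated}
\pi_l(s/2)\overline K(s,l)\preceq\mc G(s)\preceq\pi_l(s)\overline K(s,l).
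\end{equation}
By Lemma \ref{det}(iii), $\Psi(s)\leq\Psi(s,i,j-2)\preceq\Psi(s+r_j^2)$. Proposition \ref{psi} and \eqref{integrated} now show that
\begin{equation}\label{Ggamma}
\Gamma(cs)\preceq\mc G(s)\preceq\Gamma(Cs).
\end{equation}

\step{Step 3: the lower bound.} By \eqref{ends}--\eqref{Ggamma}, for $l\in\set{i,j}$,
$$p(t,x,y)\succeq\pi_l(t/2)K(Ct,l)\succeq\Gamma(ct)\,K(Ct,l)/\overline K(Ct,l).$$
This accounts for the first two terms of $\Theta$. Comparing $p(t,x,y)$ with $p(v,x,y)$ for $v\leq t/2$ by Proposition \ref{trapharnack} gives
$$p(t,x,y)\succeq\frac{\mc G(t/2)}te^{-Ct/T}\succeq\Big(\frac1t+\frac1T\Big)\Gamma(c_1t)e^{-C_1t/T}$$
for some $c_1,C_1$. It remains to check that for large $\kappa$,
$$\Psi(t/\kappa)e^{-(\kappa t-\tau)_+/T}\leq\Psi(c_1t)e^{-C_1t/T}.$$
This is clear if $\kappa t\geq2\tau$. Otherwise let $\lambda$ attain the infimum defining $\Psi(c_1t)$, so that $\Phi'(\lambda)\leq c_1t$. Lemma \ref{det}(ii) gives $2+8\lambda T\geq\kappa/2c_1$. For large $\kappa$ it follows that
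$$\Psi(t/\kappa)\leq\Psi(c_1t)e^{-\lambda(c_1-1/\kappa)t}\leq\Psi(c_1t)e^{-C_1t/T}.$$

\step{Step 4: the upper bound.} Let $T'=\min(t,T)\succeq r_j^2$. By Proposition \ref{trapharnack},
\begin{equation}\label{average}
p(t,x,y)\preceq\frac1{T'}\int_{t+T'}^{t+2T'}p(s,x,y)\,ds.
\end{equation}
Let $\kappa$ be a large constant. If $t\leq\kappa\tau$, the right side is at most $\mc G(3t)/T'\preceq\Gamma(Ct)\Theta(t/\kappa)$, as required. So assume $t>\kappa\tau$, in which case $T'=T$.

Let $\zeta_1<\zeta_2<\cdots$ be the successive times at which the path from $x$ arrives at $S_{i+2}$ coming from $S_{i+1}$. Let $\zeta$ be the last of them before $\sigma$. At least one of the events
$$\set{\sigma\leq2t/3},\qquad\set{\zeta\geq t/3},\qquad\set{\sigma-\zeta\geq t/3}$$
occurs. We estimate their contributions to the first expectation in \eqref{firsthit}, for $t\leq s\leq3t$.

By \eqref{ends}, the first contributes $\preceq\pi_j(t)K(ct,j)$. The second contributes at most $p(s,x,y)$ times the probability that the Brownian bridge from $x$ to $y$ of duration $s$ visits $S_{i+2}$ after time $t/3$. By time reversal this equals
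$$\EE^y[p(s-\sigma',X_{\sigma'},x);\sigma'\leq s-t/3]\preceq\pi_i(3t)K(ct,i).$$
By \eqref{integrated} and \eqref{Ggamma}, both contributions are $\preceq\Gamma(Ct)\Theta(ct)$.

For the third, apply Lemma \ref{crossing} to $(i+1,j-2)$ with $\lambda=c/T$. If $\kappa$ is large and $w\in S_{i+2}$, then $\PP^w(\sigma\geq t/3\mid\sigma<\sigma_{i+1})\leq Ce^{-ct/T}\leq1/2$. Thus
$$\PP^w(t/3\leq\sigma<\sigma_{i+1})\preceq e^{-ct/T}\,\PP^w\big(\sigma<\min(t/3,\sigma_{i+1})\big).$$
Use this at time $\zeta_n$ on the event $\set{\zeta_n<\min(\sigma,3t)}$, and sum over $n$. We obtain
$$\PP^x(\sigma\leq3t,\ \sigma-\zeta\geq t/3)\preceq e^{-ct/T}\pi_j(4t).$$
So the integral over $s\leq3t$ of the third contribution is $\preceq e^{-ct/T}\pi_j(4t)\overline K(t,j)\preceq e^{-ct/T}\Gamma(Ct)$. Inserting the three bounds in \eqref{average} completes the proof.\qed

\medskip
We can now prove the main theorem. Recall that $\Gamma$ and $\Theta$ are given in Definition \ref{formulas}, in terms of $r_l=A^{l+1}$ and $m_l\asymp\int_{Z_l}h^2d\mu$.

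\begin{theorem}\label{main}
Let $(M,d\mu)$ be a complete, non-compact weighted manifold satisfying (HKE) and (RCA). Let $W\in C^\infty(M)$ satisfy
$$\abs{W(x)}\leq C_W\brac x^{-2}\qquad\textrm{and}\qquad\Delta_\mu+W\geq0,$$
and let $h$ be a profile. There are constants $c,C>0$ such that the following hold whenever $\abs x\leq\abs y$.

\noindent\textbf{(i)} If $t\leq\brac x^2$, then
$$\frac{c}{V_\mu(x,\sqrt t)}e^{-C\frac{d(x,y)^2}{t}}\leq p^W_\mu(t,x,y)\leq\frac{C}{V_\mu(x,\sqrt t)}e^{-c\frac{d(x,y)^2}{t}}.$$
\textbf{(ii)} If $t\geq\brac x^2$, define $i,j$ by $r_{i-1}<\brac x\leq r_i$ and $r_{j-1}<\min(\brac y,\sqrt t)\leq r_j$. Then
$$c\,\Gamma(ct,i,j)\,\Theta(Ct,i,j)\,e^{-C\frac{d(x,y)^2}{t}}\leq\frac{p^W_\mu(t,x,y)}{h(x)h(y)}\leq C\,\Gamma(Ct,i,j)\,\Theta(ct,i,j)\,e^{-c\frac{d(x,y)^2}{t}}.$$
On the diagonal, $c\,h(x)^2K(Ct,i)\leq p^W_\mu(t,x,x)\leq C\,h(x)^2K(ct,i)$.

The constants depend only on $C_W$, on $A$, and on the constants in (HKE), (RCA) and \eqref{masses}. The same conclusions hold for any smooth $W$ that has a regular profile $h$, with the regularity constant of $h$ in place of $C_W$.
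\end{theorem}

\pf The profile is regular by Lemma \ref{regular}, and nothing else about $W$ has been used. By \eqref{doob}, part (i) is Lemma \ref{shorttime} and the diagonal estimate is Theorem \ref{ondiagonal}. If $\brac y\leq\sqrt t$, then $d(x,y)^2\leq4t$ and (ii) is Proposition \ref{inner}.

Suppose $\brac x\leq\sqrt t<\brac y$. Let $y'\in Z_j$ be the point with $\brac{y'}=\sqrt t$ on a minimal geodesic from $o$ to $y$. By Proposition \ref{inner} it suffices to show
$$e^{-C\frac{d(x,y)^2}t}p(t/2,x,y')\preceq p(t,x,y)\preceq e^{-c\frac{d(x,y)^2}t}p(3t,x,y').$$
The first inequality is Lemma \ref{harnack}(i) along this geodesic, since $d(y,y')\leq d(x,y)$. If $\brac y\leq2r_{j+2}$, the second also follows from Lemma \ref{harnack}(i), because $d(x,y)^2\preceq t$. Otherwise
$$p(t,x,y)\leq\PP^y(\sigma_{j+2}\leq t)\sup_{s\leq t,\ w\in S_{j+2}}p(s,x,w).$$
The probability is $\preceq e^{-c\brac y^2/t}$ by Theorem \ref{standard}(c), and $d(x,y)\leq2\brac y$. Extended by zero to negative times, $p(\cdot,x,\cdot)$ solves the heat equation in $\Real\times U_{j+2}$. So Lemma \ref{harnack} gives $p(s,x,w)\preceq p(2t,x,w)\preceq p(3t,x,y')$.\qed

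\rmk The last sentence of the theorem covers all the operators in the main theorem of \cite{gmsc}. Note also that the $m_l$ are needed only up to constants. Two operators, even on manifolds of different dimensions, therefore obey the same bounds in (ii) once their functions $h(x)^2V_\mu(\brac x)$ are comparable at equal radii.

\subsection{Supercritical Operators}

The remaining case is elementary. On $\Real^n$, estimates of a similar form for potentials comparable to $-\brac x^{-\alpha}$ appear in Zhang \cite{zhang2} and in Chen and Wang \cite{chenwang}.

\begin{theorem}\label{super}
Let $W\in C^\infty(M)$ satisfy $\abs{W(x)}\preceq\brac x^{-2}$, and suppose that the bottom $-E$ of the spectrum of $\Delta_\mu+W$ is negative. Let $\abs x\leq\abs y$ and $t>0$, and put $\rho=\brac x+\brac y$ and $V=V_\mu(x,\sqrt{\min(t,\rho)})$. With constants depending on $W$,
$$\frac cV\,e^{E(t-C\rho)_+-C\frac{d(x,y)^2}t}\leq p^W_\mu(t,x,y)\leq\frac CV\,e^{E(t-c\rho)_+-c\frac{d(x,y)^2}t}.$$
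\end{theorem}

\pf Write $d=d(x,y)$ and $b=\sup\abs W$, so that $e^{-bt}p_\mu\leq p_\mu^W\leq e^{bt}p_\mu$. We first show that $p^W_\mu$ satisfies the upper bound of (HKE) for $t\leq\eta\rho$ if $\eta$ is small, and the lower bound for $t\leq\kappa\rho$ with any fixed $\kappa$. If $d\geq\rho/16$, both follow from $bt\leq256b(t/\rho)^2d^2/t$. If $t>\rho^2/16$, then $t$ is bounded and both are clear.

In the remaining case, $t\abs W\preceq1$ on $B=B(y,\rho/4)$, and Theorem \ref{standard}(b) gives the lower bound. In the Feynman--Kac formula, the paths that stay in $B$ contribute $\preceq p_\mu(t,x,y)$. The others contribute at most
$$e^{bt}\sup_{s\leq t,\ w\in\partial B}p_\mu(s,w,y)\preceq\frac{e^{bt-c\rho^2/t}}{V_\mu(y,\sqrt t)}.$$
This gives the upper bound when $\eta$ is small.

Now let $t\geq\eta\rho$. The function $e^{-Es}p^W_\mu(s,w,w)$ is nonincreasing in $s$. Compare $s=t$ with $s=\eta\brac w$ for $w=x,y$. The Cauchy--Schwarz inequality and doubling then give $p^W_\mu(t,x,y)\preceq\rho^Ce^{E(t-\eta\rho/2)}/V$. Since $d^2/t\leq\rho/\eta$, the upper bound follows.

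Finally, $W$ vanishes at infinity, so $-E$ is an eigenvalue with a positive eigenfunction. Hence the integral of $p^W_\mu(s,\cdot,\cdot)$ over $B(o,1)\times B(o,1)$ is $\succeq e^{Es}$. On $B(o,1)$ we have $p^W_\mu(\rho/3,x,\cdot)\geq e^{-C\rho}$, and likewise for $y$. The semigroup property gives $p_\mu^W(t,x,y)\succeq e^{E(t-\kappa\rho)}/V$ for all $t\geq\rho$, with some $\kappa\geq1$. Together with the bound for $t\leq\kappa\rho$, this is the lower bound.\qed

\section{Applications and Examples}\label{examples}

Suppose $h(x)^2V_\mu(\brac x)$ is comparable to a power of $\brac x$. Positive powers are covered by Theorem \ref{classical}. We evaluate our formula for all other powers. In the radial setting, this is the range of critical operators excluded from \cite[Theorem 1.3]{iko}.

\begin{corollary}\label{power}
In the setting of Theorem \ref{main}, suppose $h(x)^2V_\mu(\brac x)\asymp\brac x^{-\gamma}$ with $\gamma\geq0$. Put $\omega(t)=1$ if $\gamma>0$, and $\omega(t)=\log(2+t)$ if $\gamma=0$. For $\brac x,\brac y\leq\sqrt t$,
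$$p^W_\mu(t,x,y)\asymp h(x)h(y)\Big(\frac1{\omega(t)}+\frac{(\brac x\brac y)^{2+\gamma}}{t^{2+\gamma/2}}\Big).$$
For $\brac x\leq\sqrt t<\brac y$, replace $\brac y$ by $\sqrt t$ and insert the Gaussian factors.
\end{corollary}

\pf Take $m_l=r_l^{-\gamma}$. Then $R_l=r_l^{2+\gamma}$, and for $0\leq k<l$ we have $R(k,l)\asymp R_l$ and $\tau(k,l)\preceq r_l^2$. Let $t\succeq r_l^2$, and put $B=t/\omega(t)$ and $R_*=t^{1+\gamma/2}$. We examine the tents in $K(t,l)$.

If $I=(-1,b)$, then $\chi\asymp1$ at the sites of $I$, $\norm\chi^2\asymp\omega(r_b^2)$ and $L_I(z)\asymp R_b\,\omega(r_b^2)$. The supremum over these tents is $\asymp1/\omega(t)$. If $I=(a,b)$ with $a\geq0$, then $L_I(z)\asymp r_z^2$. For $z\geq l$ we have $\chi(l)^2/\norm\chi^2\preceq R_l^2r_z^{-4-\gamma}$, and the two sides are comparable for $I=(l-1,z+1)$. The best choice is $r_z^2\asymp t$. The tents with $z<l$ contribute $\preceq m_l^{-1}e^{-ct/r_l^2}$. Therefore
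$$tK(t,l)\asymp B+R_l^2/R_*,\qquad\overline K(t,l)\asymp B+R_l.$$
(For $l=0$ only the first kind of tent occurs, and the term $B$ dominates.)

Let $Q_l=\tr g_{(-1,l)}$, so that $t+Q_l\asymp t+R_l\,\omega(t)$. By \eqref{cramer} at the site $0$ and Hadamard's inequality,
$$1+\lambda Q_l\leq u_\lambda(l)\leq(1+\lambda Q_l)\prod_{q<l}(1+C\lambda r_q^2)\preceq(1+\lambda Q_l)e^{\lambda t/2}.$$
For $t\succeq r_j^2$ it follows that $\Psi\asymp(t+Q_i)/(t+Q_j)$ and $\Gamma\asymp B+R_i$. When the third term of $\Theta$ is present, $T\asymp\tau\asymp r_j^2$, so it contributes $\preceq(B+R_i)R_j/R_*$ to $t\,\Gamma\Theta$. As $R_i\leq R_j\preceq R_*$, the first two terms contribute
$$B+\frac{R_i^2}{R_*}+\frac{B+R_i}{B+R_j}\Big(B+\frac{R_j^2}{R_*}\Big)\asymp B+\frac{R_iR_j}{R_*},$$
which dominates the third. Now apply Theorem \ref{main}.\qed

\begin{corollary}\label{euclid}
Let $n\geq4$ and $W\in C_c^\infty(\Real^n)$, and suppose $\Delta+W$ is critical. Put $\omega(t)=\log(2+t)$ if $n=4$, and $\omega(t)=1$ if $n\geq5$. Then for all $t>0$ and $x,y\in\Real^n$,
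$$c\Big(\frac1{t^{n/2}}+\frac{(\brac x\brac y)^{2-n}}{\omega(t)}\Big)e^{-C\frac{\abs{x-y}^2}t}\leq p^W(t,x,y)\leq C\Big(\frac1{t^{n/2}}+\frac{(\brac x\brac y)^{2-n}}{\omega(t)}\Big)e^{-c\frac{\abs{x-y}^2}t}.$$
\end{corollary}

\pf By Murata \cite{murata}, $h\asymp\brac x^{2-n}$. Let $\abs x\leq\abs y$. For $t\leq\brac x^2$ the term $t^{-n/2}$ dominates, and we use Theorem \ref{main}(i). Otherwise we use Corollary \ref{power} with $\gamma=n-4$. When $\brac y>\sqrt t$, powers of $\brac y/\sqrt t$ are absorbed by the Gaussian factor.\qed

\subsection{Which Strings Occur}

The formula in Theorem \ref{main} has to accommodate every sequence of masses with bounded ratios.

\begin{proposition}\label{allstrings}
Let $n\geq2$, and let $(m_l)$ be any positive sequence with $m_{l+1}\asymp m_l$. There is a smooth radial potential on $\Real^n$ with $\abs{W(x)}\preceq\brac x^{-2}$ that has a profile satisfying \eqref{masses}.
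\end{proposition}

\pf The numbers $\frac12\log(m_lr_l^{-n})$ have bounded increments. Interpolate them at the points $\log r_l$ by a smooth function $f$ that is constant on $(-\infty,0]$ and has bounded first and second derivatives. Take $h(x)=e^{f(\log\abs x)}$ and $W=-\Delta h/h$.\qed

\subsection{More Examples}

\begin{example}
A Single Trap: the Approach to Criticality
\end{example}

On $\Real^n$, $n\geq5$, let $h_\theta=\theta+(1+\abs x^2)^{1-n/2}$ for $0<\theta<1$, and let $W_\theta=-\Delta h_\theta/h_\theta$. Then $\abs{W_\theta}\leq n(n-2)(1+\abs x^2)^{-2}$, so Theorem \ref{main} holds uniformly in $\theta$. Take $m_l=r_l^{4-n}+\theta^2r_l^n$. The resistances $R_l$ grow geometrically up to the radius $r_*=\theta^{-1/(n-2)}$, where they are of order $1/\theta$, and then decay geometrically. In particular $\tau(0,z)\preceq r_z^2$.

Only the intervals $(-1,b)$ enter $K(t,0)$. A tent with $r_z\leq Cr_*$ has $\norm\chi^2\succeq1$ and $L_I(z)\preceq1/\theta$, and both bounds are sharp for $z=0$ and large $b$. A tent with $r_z>Cr_*$ has $\norm\chi^2\asymp1+\theta^2r_z^n$ and $L_I(z)\asymp r_z^2$. Hence, for $t\geq4$ and uniformly in $\theta$,
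$$e^{-C\theta t}+\frac1{1+\theta^2t^{n/2}}\preceq p^{W_\theta}(t,0,0)\preceq e^{-c\theta t}+\frac1{1+\theta^2t^{n/2}}.$$
The second term is the one predicted by \eqref{weightedgauss}. The first comes from the trap, and at $t=1/\theta$ it is larger by a factor of order $\theta^{2-n/2}$.

\begin{example}
Many Traps with the Same Lifetime
\end{example}

Fix $k\geq1$ and let $N=4^{k+1}$. Put
$$m_l=2^{-q}\ \textrm{ at }l=N-4^q\ \ (1\leq q\leq k),\qquad m_l=2^{-q}(r_l/r_N)^2\ \textrm{ at }l=N-2\cdot4^q\ \ (0\leq q\leq k).$$
Interpolate geometrically between these sites, and extend by constants. The ratios $m_{l+1}/m_l$ are bounded above and below independently of $k$. By Proposition \ref{allstrings}, this string comes from a potential on $\Real^2$ with $C_W$ independent of $k$.

Between $i=N-2\cdot4^k$ and $j=N-2$ there are $k$ clusters of mass $\asymp2^{-q}$, separated by resistances $\asymp2^qr_N^2$. Up to constants these are the data of a biased random walk on $k$ points that jumps at rate $r_N^{-2}$. We find $T(i,j)\asymp r_N^2$ and $\tau(i,j)\asymp kr_N^2$. So the two time scales $T$ and $\tau$ in the definition of $\Theta$ need not be comparable, already in the plane.

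\begin{thebibliography}{99}

\bibitem{bck} M. T. Barlow, T. Coulhon, and T. Kumagai. Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs. \textit{Comm. Pure Appl. Math.}, 58:1642--1677, 2005.

\bibitem{begk} A. Bovier, M. Eckhoff, V. Gayrard, and M. Klein. Metastability and low lying spectra in reversible Markov chains. \textit{Comm. Math. Phys.}, 228:219--255, 2002.

\bibitem{chenwang} X. Chen and J. Wang. Sharp two-sided heat kernel estimates for Schr\"odinger operators with decaying potentials. arXiv:2401.09005, 2024.

\bibitem{daviessimon} E. B. Davies and B. Simon. $L^p$ norms of non-critical Schr\"odinger semigroups. \textit{J. Funct. Anal.}, 102:95--115, 1991.

\bibitem{devyver} B. Devyver. Heat kernel and Riesz transform of Schr\"odinger operators. \textit{Ann. Inst. Fourier}, 69:457--513, 2019.

\bibitem{gmsc} A. Graves-McCleary and L. Saloff-Coste. Heat kernel estimates for Schr\"odinger operators with decay at infinity on parabolic manifolds. arXiv:2501.04221, 2025.

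\bibitem{g91} A. Grigor'yan. The heat equation on noncompact Riemannian manifolds. \textit{Mat. Sb.}, 182:55--87, 1991.

\bibitem{gweighted} A. Grigor'yan. Heat kernels on weighted manifolds and applications. \textit{Contemp. Math.}, 398:93--191, 2006.

\bibitem{gbook} A. Grigor'yan. \textit{Heat Kernel and Analysis on Manifolds}. AMS/IP, 2009.

\bibitem{gscstab} A. Grigor'yan and L. Saloff-Coste. Stability results for Harnack inequalities. \textit{Ann. Inst. Fourier}, 55:825--890, 2005.

\bibitem{gscends} A. Grigor'yan and L. Saloff-Coste. Heat kernel on manifolds with ends. \textit{Ann. Inst. Fourier}, 59:1917--1997, 2009.

\bibitem{hebisch} W. Hebisch and L. Saloff-Coste. On the relation between elliptic and parabolic Harnack inequalities. \textit{Ann. Inst. Fourier}, 51:1437--1481, 2001.

\bibitem{iko} K. Ishige, Y. Kabeya, and E. M. Ouhabaz. The heat kernel of a Schr\"odinger operator with inverse square potential. \textit{Proc. Lond. Math. Soc.}, 115:381--410, 2017.

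\bibitem{jainpruitt} N. C. Jain and W. E. Pruitt. Lower tail probability estimates for subordinators and nondecreasing random walks. \textit{Ann. Probab.}, 15:75--101, 1987.

\bibitem{kackrein} I. S. Kac and M. G. Krein. On the spectral functions of the string. \textit{Amer. Math. Soc. Transl. (2)}, 103:19--102, 1974.

\bibitem{karlin} S. Karlin and J. McGregor. Coincidence properties of birth and death processes. \textit{Pacific J. Math.}, 9:1109--1140, 1959.

\bibitem{liskevich} V. Liskevich and Z. Sobol. Estimates of integral kernels for semigroups associated with second-order elliptic operators with singular coefficients. \textit{Potential Anal.}, 18:359--390, 2003.

\bibitem{milman} P. D. Milman and Yu. A. Semenov. Global heat kernel bounds via desingularizing weights. \textit{J. Funct. Anal.}, 212:373--398, 2004.

\bibitem{muck} B. Muckenhoupt. Hardy's inequality with weights. \textit{Studia Math.}, 44:31--38, 1972.

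\bibitem{murata} M. Murata. Structure of positive solutions to $(-\Delta+V)u=0$ in $\Real^n$. \textit{Duke Math. J.}, 53:869--943, 1986.

\bibitem{prs} S. Pigola, M. Rigoli, and A. G. Setti. \textit{Vanishing and Finiteness Results in Geometric Analysis}. Birkh\"auser, 2008.

\bibitem{rubio} J. L. Rubio de Francia. Factorization theory and $A_p$ weights. \textit{Amer. J. Math.}, 106:533--547, 1984.

\bibitem{sc92} L. Saloff-Coste. A note on Poincar\'e, Sobolev, and Harnack inequalities. \textit{Internat. Math. Res. Notices}, (2):27--38, 1992.

\bibitem{aspects} L. Saloff-Coste. \textit{Aspects of Sobolev-Type Inequalities}. Cambridge University Press, 2002.

\bibitem{takeda} M. Takeda. Gaussian bounds of heat kernels for Schr\"odinger operators on Riemannian manifolds. \textit{Bull. Lond. Math. Soc.}, 39:85--94, 2007.

\bibitem{zhang1} Q. S. Zhang. Large time behavior of Schr\"odinger heat kernels and applications. \textit{Comm. Math. Phys.}, 210:371--398, 2000.

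\bibitem{zhang2} Q. S. Zhang. Global bounds of Schr\"odinger heat kernels with negative potentials. \textit{J. Funct. Anal.}, 182:344--370, 2001.

\end{thebibliography}

\end{document}
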